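# Mass, speed, and rigidity of warp-drive spacetimes with flat slices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study warp-drive spacetimes with flat slices and arbitrary lapse and shift. We prove that if the Eulerian energy density is nonnegative on one slice, then a bubble of radius $R$ and velocity $V_s$ obeys $|V_s|^2R\le 8M$, where $M$ is the Hawking mass at infinity. The case $M=0$ contains the energy-based rigidity theorems of Barzegar, Buchert, and Vigneron, under weaker hypotheses. Exact dust solutions with a flat moving cabin show that the inequality is optimal up to its constant, and that the fall-off $r^{-1/2}$ of the shift is the exact threshold for the no-go statement. Below this threshold we prove, for unit lapse, that the null energy condition fails at every instant at which the drive is switched on. Finally, we bound the negative energy of every compact wall from below, with the sharp thin-wall constant.

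## I. Introduction

The warp drive of Alcubierre [1] transports a flat region through an otherwise empty universe at any chosen speed. Natário [2] extended it to a general shift vector on flat slices, and Lobo and Visser [3] showed that negative energy is needed even at low speed. Lentz [4] and Fell and Heisenberg [5] later suggested that an irrotational shift could avoid this cost.

Several no-go results answered these suggestions. Santiago, Schuster, and Visser [6] established the violation of the null energy condition (NEC) for unit lapse, under subsidiary conditions. Their argument follows an Eulerian observer who crosses the bubble and returns to the asymptotic region. Shoshany and Snodgrass [7] allowed a general lapse and obtained the violation of the weak energy condition (WEC) when the shift has vorticity, but not in the irrotational case.

Barzegar, Buchert, and Vigneron [8] isolated the class of *R-Warp models*: unit lapse, flat slices, and extrinsic curvature $\mathcal K_{ij}=O(r^{-2})$. They proved that these have zero ADM energy, and that they are Minkowski if they satisfy the dominant energy condition (DEC) or are shear-free. They also suggested that a weaker asymptotic assumption might remove the obstruction. Since then, Le [9] has certified NEC violation for particular profiles. Bolívar, Vasilev, and Abellán [10] have found the least negative energy of a bubble with *zero expansion*.

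These results leave two questions. What can a flat-slice drive do when its total mass is positive, as contemplated in [11]? And how much negative energy does an unrestricted shift require? We address them in four steps.

1. We prove the mass–speed inequality $|V_s|^2R\le8M$ (Theorem III.3). It uses only the sign of the Eulerian energy density on one slice.
2. We prove NEC rigidity on a single slice, with no assumption on Eulerian worldlines (Theorem III.5).
3. We bound the negative energy of an arbitrary compact wall, sharply in the thin-wall limit (Theorem III.7).
4. We exhibit dust drives with $|V_s|^2R$ arbitrarily close to $8M/27$ (Theorem IV.1).

The positive-mass shells of [12, 13] lie outside the flat-slice class and are not constrained by our results.

Section II sets up the formalism, Section III contains the no-go theorems, and Section IV the dust solutions. Section V concludes. One analytic lemma is proved in the Appendix.

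### A. Notations

We set $G=c=1$ and $\Lambda=0$. All fields are smooth. Spatial norms and the operator $\nabla$ are Euclidean.

After choosing a center, $r$ is the distance from it and $\hat r$ is the radial unit vector. The average over the sphere $S_r$ is $\langle\cdot\rangle$. The operators $\nabla_S$, $\operatorname{div}_S$ and $\operatorname{tr}_S$ are tangential to $S_r$. For a fixed unit vector $e$ we write $\mu=e\cdot\hat r$.

## II. General formalism and restrictions

### A. Metric and field equations

On $I\times\mathbb R^3$ we consider
$$
g=-N^2dt^2+\delta_{ij}(dx^i-V^idt)(dx^j-V^jdt).\tag{2.1}
$$
We work in the rest frame of infinity: on each slice, $N\to1$ and $V\to0$ as $r\to\infty$. The comoving coordinates of [8] differ from ours by a time-dependent translation. Put
$$
\Theta_{ij}=\partial_{(i}V_{j)}=-N\mathcal K_{ij},\qquad \theta=\operatorname{tr}\Theta,\qquad \Omega_{ij}=\partial_{[j}V_{i]},\qquad\Omega^2=\tfrac12\Omega_{ij}\Omega_{ij},
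$$
$$
B_{ij}=\theta\delta_{ij}-\Theta_{ij},\qquad X_i=\partial_jB_{ij}=\tfrac12(\nabla\times\nabla\times V)_i .
$$
In particular, $\nabla\cdot X=0$.

Let $E$, $J_i$ and $S_{ij}$ be the Eulerian energy density, momentum density and stress. The Hamiltonian constraint reads [6–8]
$$
16\pi N^2E=\theta^2-|\Theta|^2=\nabla\cdot\big(\theta V-(V\cdot\nabla)V\big)-2\Omega^2 .\tag{2.2}
$$
For $N=1$, the remaining equations are $8\pi J=X$ and
$$
\mathcal N:=8\pi(E\,\delta+S)=-(\partial_t+V\cdot\nabla)B+\theta\Theta-|\Theta|^2\delta+[\Theta,\Omega],\tag{2.3}
$$
see [6, Eqs. (3.12), (3.16)]. Let $n$ be the unit normal. Adding the NEC for the null vectors $n\pm e$ shows that the NEC implies $\mathcal N\ge0$ as a matrix. The converse holds when $J=0$.

### B. Decomposition along spheres

Write $V=v\hat r+u$ with $u$ tangential. Let $s$ be the tangential part of $\Theta\hat r$, and define
$$
\tau=\operatorname{tr}_S\Theta,\qquad \zeta=\tau+4\Theta_{rr}.
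$$
Then
$$
\Theta_{rr}=\partial_rv,\qquad \tau=\frac{2v}{r}+\operatorname{div}_Su,\qquad 2s=\partial_ru-\frac ur+\nabla_Sv .\tag{2.4}
$$
If $\hat\Theta$ is the trace-free part of the tangential block of $\Theta$, Eq. (2.2) becomes
$$
16\pi N^2E=\tfrac12\tau\zeta-2|s|^2-|\hat\Theta|^2 .
$$
Moreover, $4\theta=3\tau+\zeta$. With $\sigma=\operatorname{sgn}\theta$, the condition $E\ge0$ therefore implies
$$
|\Theta|\le|\theta|,\qquad 4|s|^2\le\tau\zeta,\qquad \sigma\tau=|\tau|,\qquad\sigma\zeta=|\zeta| .\tag{2.5}
$$

We also need the two dipole moments
$$
a(r)=\langle\mu v\rangle,\qquad b(r)=\langle e\cdot u\rangle .
$$
Integration by parts on $S_r$ gives $\langle e\cdot\nabla_Sv\rangle=2a/r$ and $\langle\mu\operatorname{div}_Su\rangle=-b/r$. Hence
$$
\langle\mu\zeta\rangle=4a'+\frac{2a-b}{r},\qquad 2\langle e\cdot s\rangle=b'+\frac{2a-b}{r}.\tag{2.6}
$$

### C. Mass and velocity of a bubble

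As stressed in [8], the ADM integral does not measure the mass on Painlevé–Gullstrand slices. We use the Hawking mass instead.

**Definition II.1 (Mass).** The Hawking mass of $S_r$ is $m_H(r)=\frac18r^3\langle\tau^2/N^2\rangle$. The mass of the slice is
$$
M=\liminf_{r\to\infty}m_H(r)\in[0,\infty].
$$

If $V=\pm\sqrt{2M_0/r}\,\hat r$ near infinity, then $M$ is the Schwarzschild mass $M_0$, for every choice of center. If $\mathcal K_{ij}=o(r^{-3/2})$, then $M=0$. In particular, all R-Warp models have $M=0$.

**Definition II.2 (Velocity).** The velocity of the sphere $S_R$ is $U=\frac32\langle u\rangle_{r=R}$.

For a bubble with $V=V_s$ on $\{r\le R\}$ we have $U=V_s$, and a rigid rotation of the cabin does not change $U$. The definition also covers profiles, such as that of [1], whose interior is only approximately flat.

## III. No-go theorems

### A. A monotone mass

**Theorem III.1.** *Suppose $E\ge0$ on a slice of (2.1). For any center, the function*
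$$
Q(r)=\tfrac12r^{3/2}\langle|\tau|\rangle
$$
*is locally Lipschitz on $(0,\infty)$ and satisfies*
$$
Q'\ge\tfrac14\sqrt r\,\langle|\zeta|\rangle\quad\text{a.e.},\qquad Q\le\sqrt{2M}.\tag{3.1}
$$

*Proof.* By Lemma A.1, $\sigma B$ is locally Lipschitz with $\partial_j(\sigma B_{ij})=\sigma X_i$, and
$$
\int\sigma X\cdot\nabla f\le0\qquad\text{for all }0\le f\in C_c^\infty(\mathbb R^3).
$$
Take $f(r)=\int_r^\infty\eta$ with $0\le\eta\in C_c^\infty(0,\infty)$. This gives $\langle\sigma X\cdot\hat r\rangle\ge0$ for almost every $r$. On the other hand,
$$
\sigma X\cdot\hat r=\nabla\cdot(\sigma B\hat r)-r^{-1}\sigma\operatorname{tr}_SB,\qquad B_{rr}=\tau,\qquad \operatorname{tr}_SB=\tfrac12(\tau+\zeta).
$$
Averaging and using (2.5), we find
$$
0\le\frac{(r^2\langle|\tau|\rangle)'}{r^2}-\frac{\langle|\tau|+|\zeta|\rangle}{2r}=\frac{2Q'}{r^{3/2}}-\frac{\langle|\zeta|\rangle}{2r}.
$$
This is the first inequality, and it shows that $Q$ is nondecreasing. By the Cauchy–Schwarz inequality, $Q^2\le2m_H\max_{S_r}N^2$. Letting $r\to\infty$ along a sequence that realizes the lower limit gives the second inequality. ∎

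The Schwarzschild metric gives equality in both parts of (3.1).

If $V$ is a gradient and $\theta\ge0$, its potential is 2-convex in the sense of Trudinger and Wang [14]. Theorem III.1 then reduces to the known monotonicity of spherical means relative to the fundamental solution $\sqrt r$; see Harvey and Lawson [15]. The point here is that vorticity and sign changes of $\theta$ are both allowed.

**Corollary III.2 (Rigidity).** *If $E\ge0$ and $M=0$ on a slice, then $V=0$ on that slice. If the WEC holds everywhere and $M=0$ on every slice, the spacetime is Minkowski.*

*Proof.* By (3.1), $Q\equiv0$, so $\tau=\zeta=0$. Hence $\theta=0$, and $\Theta=0$ by (2.5). Thus $V$ is a Euclidean Killing field that tends to zero, so it vanishes.

If this holds at all times, then $g=-N^2dt^2+\delta_{ij}dx^idx^j$. The NEC for $n+e$ now reads $\nabla^2N-\partial_e^2N\ge0$. So $N$ is a bounded subharmonic function on every plane of the slice. It is therefore constant, and equal to $1$. ∎

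Corollary III.2 contains four results of [8]:

- the rigidity under the DEC;
- the shear-free theorem, where $E=\theta^2/24\pi$;
- the vorticity-free Alcubierre theorem, where $E=0$;
- the WEC violation of the zero-expansion drive.

It replaces $O(r^{-2})$ by $o(r^{-3/2})$, allows any lapse, and does not use the positive energy theorem. It also settles the irrotational case left open in [7].

### B. The speed limit

We now come to the main result.

**Theorem III.3 (Mass–speed inequality).** *Suppose $E\ge0$ on a slice of (2.1). Then every sphere of radius $R$ satisfies*
$$
|U|\le2\sqrt{2M/R},
$$
*where $M$ is computed about the center of that sphere. In particular, a bubble of radius $R$ and velocity $V_s$ obeys*
$$
|V_s|^2R\le8M .\tag{3.2}
$$

*Proof.* We may assume $M<\infty$. For $r\ge R$ put
$$
\xi=\sqrt{R/r},\qquad \alpha=6(1-\xi).
$$
Since $\alpha'=(6-\alpha)/2r$, Eq. (2.6) gives
$$
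\frac{d}{dr}\Big[\alpha a+\tfrac12(3-\alpha)b\Big]=\Big\langle\tfrac14\alpha\mu\zeta+(3-\alpha)\,e\cdot s\Big\rangle .
$$
The bracket on the left equals $e\cdot U$ at $r=R$ and tends to zero at infinity. By (2.5),
$$
|e\cdot U|\le\int_R^\infty\Big\langle\tfrac14\alpha|\mu||\zeta|+\tfrac12|3-\alpha|\sqrt{(1-\mu^2)|\tau||\zeta|}\Big\rangle dr .\tag{3.3}
$$

We bound the integrand by a total derivative. Define
$$
Y=\frac{2}{\sqrt R}\big(1-3\xi^2+8\xi^3-6\xi^4\big)^{1/2},\qquad y=\sqrt r\,Y,\qquad p=2r^{3/2}Y' .
$$
Direct computation gives
$$
yp=r^2(Y^2)'=12(1-2\xi)^2=\tfrac43(3-\alpha)^2,
$$
$$
\tfrac34y^2-\alpha^2=\frac{3(1-\xi)}{\xi^2}\Big[(1-2\xi)^2\big(1+\tfrac92\xi\big)+\tfrac12\xi\Big]\ge0 .
$$
So $Y$ is real and increases from $Y(R)=0$ to $Y(\infty)=2/\sqrt R$. The second relation also implies
$$
y-\alpha|\mu|\ge y\Big(1-\tfrac{\sqrt3}{2}|\mu|\Big)\ge\tfrac34y(1-\mu^2),
$$
because the last two expressions differ by $\frac14y(1-\sqrt3|\mu|)^2$. Hence
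$$
p\,(y-\alpha|\mu|)\ge(3-\alpha)^2(1-\mu^2).
$$
By the inequality of arithmetic and geometric means,
$$
\tfrac12|3-\alpha|\sqrt{(1-\mu^2)|\tau||\zeta|}\le\tfrac14p|\tau|+\tfrac14(y-\alpha|\mu|)|\zeta| .
$$
Using (3.1), the integrand in (3.3) is therefore at most
$$
\tfrac14p\langle|\tau|\rangle+\tfrac14y\langle|\zeta|\rangle\le Y'Q+YQ' .
$$
Integration gives $|e\cdot U|\le Y(\infty)\sqrt{2M}$ for every unit vector $e$. ∎

Thus a bubble with $E\ge0$ moves at most at twice the escape speed $\sqrt{2M/R}$. It can be superluminal only if $R<8M$, that is, only if it is smaller than four Schwarzschild radii of the total mass.

**Remark III.4.** Ref. [8] states an obstruction to superluminality in terms of global hyperbolicity, relying on the Cauchy horizons of [16]. That statement has to be read as one about extensions of the chart.

On $I\times\mathbb R^3$ itself, with $N=1$ and $V$ bounded, causal curves obey $|dx/dt|\le1+\sup|V|$. They cannot escape to infinity in finite coordinate time, so every slice is a Cauchy surface at any bubble speed, in agreement with [2]. Inequality (3.2) does not depend on a choice of extension.

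### C. Null energy condition

The NEC does not fix the sign of $E$, so it needs a separate argument.

**Theorem III.5.** *Let $N=1$. Suppose that on one slice*
$$
|V|+r|\nabla V|+r^2|\nabla\nabla V|=o(r^{-1/2}),\qquad\partial_t\Theta=o(r^{-2}).\tag{3.4}
$$
*If the NEC holds at every point of that slice, then $V=0$ on it.*

*Proof.* By (2.3) and (3.4), $\mathcal N=-\partial_tB+o(r^{-3})$. Define
$$
h(r)=r\langle\partial_tv\rangle=\tfrac12r^2\langle\partial_t\tau\rangle ,
$$
which tends to zero at infinity. By (2.4), $\langle\operatorname{tr}_SB\rangle=2(r\langle v\rangle)'/r$. The NEC therefore gives
$$
0\le\langle\operatorname{tr}_S\mathcal N\rangle=-2h'/r+o(r^{-3}).
$$
Integrating from $r$ to infinity, we obtain $\liminf_{r\to\infty}rh\ge0$.

Next, the trace of (2.3) and Eq. (2.2) combine to
$$
\operatorname{tr}\mathcal N+6\Omega^2=\nabla\cdot\big(-2\partial_tV+\theta V-3(V\cdot\nabla)V\big).
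$$
The integral of the right side over the ball of radius $r$ is $-8\pi rh+o(1)$, whose upper limit is nonpositive. The left side is nonnegative. Hence $\Omega=0$ and $\mathcal N=0$ on the slice, which means $J=0$ and $S_{ij}=-E\delta_{ij}$.

On this slice, the momentum conservation law
$$
(\partial_t+\mathcal L_V)J_i+\theta J_i+\partial_jS_{ij}=0
$$
reduces to $\partial_tJ=\nabla E$. Since $\nabla\cdot J=0$ at all times, $E$ is harmonic. It tends to zero, so $E=0$. Finally, (3.4) implies $M=0$, and Corollary III.2 applies. ∎

R-Warp models, with the spacetime fall-off $\mathcal L_n\mathcal K_{ij}=O(r^{-3})$ noted in [8], satisfy (3.4). Indeed,
$$
\partial_j\partial_kV_i=\partial_j\Theta_{ik}+\partial_k\Theta_{ij}-\partial_i\Theta_{jk}=O(r^{-3}),
$$
and $V\to0$ then gives $\nabla V=O(r^{-2})$ and $V=O(r^{-1})$. These models therefore violate the NEC on *every* slice on which $V\not\equiv0$.

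**Remark III.6.** Neither the second condition in (3.4) nor the unit lapse can be dropped. For a radial field $V=v\hat r$ we have $J=0$, and the eigenvalues of $\mathcal N$ are
$$
\mathcal N_{rr}=-\frac{2\partial_tv}{r},\qquad\mathcal N_\perp=-\partial_t\Big(v'+\frac vr\Big)-\frac12(v^2)''+\frac{v^2}{r^2}.
$$

(i) Take $N=1$ and $v=r/[t(1+r^2)]$ for $t>0$. Then
$$
t^2\mathcal N_{rr}=\frac{2}{1+r^2},\qquad t^2\mathcal N_\perp=\frac{2+14r^2}{(1+r^2)^4}.
$$
The NEC holds everywhere and $V=O(r^{-1})$, while $\partial_t\Theta$ is exactly of order $r^{-2}$.

(ii) Take $N=1+t/(1+r^2)$ and $v=Nr/(1+r^2)$. At $t=0$ the lapse equals $1$, and (2.3) holds with $\partial_tB$ replaced by $\partial_t(B/N)$. This gives $\mathcal N_{rr}=0$ and $\mathcal N_\perp=12r^2/(1+r^2)^4$. So the NEC and (3.4) hold on this nontrivial slice.

### D. The amount of negative energy

We now drop all energy conditions and define
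$$
\mathcal E_-=\int N^2\max(-E,0)\,d^3x .
$$
For $N=1$ this is the total negative Eulerian energy. Regions of positive energy do not offset it.

**Theorem III.7.** *Let $V=V_s$ for $r\le R$, and $V=\pm\sqrt{2M/r}\,\hat r$ for $r\ge L=R+\Delta$, with $M\ge0$. Let $V$ be arbitrary in between, and put $\ell=\ln(L/R)$. Then*
$$
M+\mathcal E_-\ \ge\ \max\left\{\frac{|V_s|^2R}{24\,\ell},\ \frac{|V_s|^2R^2}{12\,\Delta\,(1+\sqrt{2\ell})^2}\right\}.\tag{3.5}
$$
*For $M=0$, the infimum of $\mathcal E_-$ over all such fields is $(1+o(1))\,|V_s|^2R^2/(12\Delta)$ as $\Delta/R\to0$.*

*Proof.* Put $M_*=M+\mathcal E_-$ and
$$
m(r)=\frac1{16\pi}\oint_{S_r}\big(\theta V-(V\cdot\nabla)V\big)\cdot\hat r,\qquad F(r)=M_*-\frac1{8\pi}\int_{|x|>r}\Omega^2 .
$$
We have $m(R)=0$ and $m(L)=M$. By (2.2), $m\le F$ on $[R,L]$. Since $F$ is nondecreasing, $0\le F\le M_*$ there.

The tangential field
$$
w=(\nabla\times V)\times\hat r=r^{-1}\partial_r(ru)-\nabla_Sv
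$$
satisfies $\langle|w|^2\rangle\le4\langle\Omega^2\rangle=8F'/r^2$. Let $Z=r\langle|u|^2\rangle$. Using (2.4) and integrating by parts on $S_r$, we get
$$
\frac{4m}{r}=\big\langle2v^2+|u|^2-2r\,u\cdot\nabla_Sv\big\rangle=2\langle v^2\rangle-Z'+2r\langle u\cdot w\rangle .
$$

Set $\lambda=\ell+\ln(L/r)$, which decreases from $2\ell$ to $\ell$ across the wall. Then
$$
2r|\langle u\cdot w\rangle|\le2\sqrt{8ZF'/r}\le\frac{2Z}{\lambda r}+4\lambda F' ,
$$
and hence
$$
2\langle v^2\rangle\le Z'+\frac{2Z}{\lambda r}+4\lambda F'+\frac{4F}{r}=\lambda^2\Big(\frac Z{\lambda^2}+\frac{4F}{\lambda}\Big)'.
$$
Divide by $\lambda^2$ and integrate, using $Z(R)=\frac23|V_s|^2R$ and $Z(L)=0$. This gives
$$
\tfrac23|V_s|^2R+2\int_R^L\langle v^2\rangle\,dr\le16\,\ell M_* .\tag{3.6}
$$
The first bound in (3.5) follows.

For the second, take $e$ along $V_s$. Then $b(R)=\frac23|V_s|$, $b(L)=0$, and $(rb)'=r\langle e\cdot w\rangle+2a$. Since $\langle\mu^2\rangle=\frac13$, the Cauchy–Schwarz inequality and (3.6) give
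$$
\tfrac23|V_s|R\le\int_R^L\Big(\sqrt{\tfrac{16}3F'}+\sqrt{\tfrac43\langle v^2\rangle}\Big)dr\le\frac4{\sqrt3}\sqrt{\Delta M_*}\,\big(1+\sqrt{2\ell}\big).
$$
This is the second bound.

Finally, an Alcubierre field $V=f(r)V_s$ has $\mathcal E_-=\frac1{12}|V_s|^2\int r^2f'^2dr$. The infimum over smooth profiles with $f=1$ for $r\le R$ and $f=0$ for $r\ge L$ is $|V_s|^2RL/(12\Delta)$. This matches the lower bound as $\Delta/R\to0$. ∎

Among zero-expansion fields, the thin-wall minimum is $|V_s|^2R^4/(4\Delta^3)$ [10]. Theorem III.7 solves the unconstrained thin-wall problem. No shift vector, irrotational or otherwise, improves at leading order on the best Alcubierre profile.

## IV. Warp drives at the threshold

We now show that (3.2) is not vacuous. The solutions below are marginally bound quasi-spherical Szekeres metrics [17]. Their matching to Schwarzschild goes back to Bonnor [18], and their non-concentric shells and regularity conditions are analyzed by Hellaby and Krasiński [19]. Szekeres solutions of the other class were used for warp fields in [20].

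What we add is that a hollow member of this family is a Natário drive with a moving flat cabin. We verify the field equations directly.

**Theorem IV.1.** *Let $M,R>0$ and $0<\kappa<8/27$. There is a smooth metric (2.1) with $N=1$, defined for $t\ge0$, with the following properties.*

1. *Its source is dust with $E\ge0$, so all four pointwise energy conditions hold.*
2. *It equals the Schwarzschild metric of mass $M$, in Painlevé–Gullstrand form, outside a bounded region of each slice.*
3. *On a moving ball of fixed radius $R$ one has $V=V_s(t)$, and $|V_s(0)|^2R>\kappa M$.*
4. *The region $t>0$ is globally hyperbolic.*

*Proof.* Choose a smooth nondecreasing function $k(q)$ with $k=0$ for $q\le R$ and $k=\sqrt{2M}$ for $q\ge3R$. Choose $\beta\in C_c^\infty(R,3R)$ such that
$$
q|\beta|<1,\qquad3k|\beta|\le2k' .\tag{4.1}
$$
Dots and primes denote $\partial_t$ and $\partial_q$. For $q\ge0$ and $\omega\in S^2$, define
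$$
\rho=\big(q^{3/2}+\tfrac32kt\big)^{2/3},\qquad c=\int_q^\infty\rho\,\beta\,d\tilde q,\qquad \Psi_t(q\omega)=c\,e+\rho\,\omega .
$$

Put $\mu=e\cdot\omega$ and $j=\rho'-\rho\beta\mu$. By (4.1),
$$
\sqrt\rho\,j=\sqrt q\,(1-q\beta\mu)+t\big(k'-\tfrac32k\beta\mu\big)>0\qquad(q>0).
$$
The map $\Psi_t$ is a translation for $q\le R$, and its Jacobian is $\rho^2j/q^2>0$. It is a proper local diffeomorphism of $\mathbb R^3$, hence a diffeomorphism. At $x=\Psi_t(q\omega)$ we define
$$
V=\dot c\,e+\dot\rho\,\omega,\qquad\text{where }\ \dot\rho=k/\sqrt\rho .
$$

For $q\ge3R$ this is $\sqrt{2M/r}\,\hat r$, which proves item 2. For $q\le R$ it is the spatial constant
$$
V_s(t)=e\int_R^{3R}k\beta\rho^{-1/2}\,dq .\tag{4.2}
$$
The field $V$ is bounded, so item 4 follows from Remark III.4.

At fixed $t$, the relation $c'=-\rho\beta$ gives
$$
\omega\cdot dx=j\,dq,\qquad dV-\frac{\dot\rho}{\rho}\,dx=\Big(\dot j-\frac{\dot\rho}{\rho}j\Big)\omega\,dq .
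$$
Thus $\nabla V$ is symmetric, and $J=0$. Its eigenvalues are $\dot j/j$ along $\omega$ and $\dot\rho/\rho$ on the orthogonal plane. Since $q$ and $\omega$ are constant along the flow of $\partial_t+V\cdot\nabla$, Eqs. (2.2) and (2.3) give
$$
8\pi E=\frac{j\dot\rho^2+2\rho\dot\rho\dot j}{\rho^2j},\qquad
8\pi S_{\omega\omega}=-\frac{2\rho\ddot\rho+\dot\rho^2}{\rho^2},\qquad
8\pi S_\perp=-\frac{j\ddot\rho+\rho\ddot j+\dot\rho\dot j}{\rho j}.
$$

From $\rho\dot\rho^2=k^2$ we get $2\rho\ddot\rho+\dot\rho^2=0$, so $S_{\omega\omega}=0$. Applying $\partial_q-2\beta\mu$ to the latter identity gives $S_\perp=0$. Applying $\partial_q-3\beta\mu$ to the former gives
$$
8\pi E=\frac{k\,(2k'-3k\beta\mu)}{\rho^2j}\ge0 .
$$
This proves item 1.

For item 3, take $0\le\beta<1/q$ close to $1/q$ in $L^1(R,3R)$. Choose $k$ equal to $\sqrt{2M}\,(q/3R)^{3/2}$ on the support of $\beta$. Then (4.1) holds. By (4.2), $|V_s(0)|$ is arbitrarily close to $2R\sqrt{2M}\,(3R)^{-3/2}$, so $|V_s(0)|^2R$ is arbitrarily close to $8M/27$. ∎

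In the last example $|V_s|$ decays like $t^{-1/3}$, so the cabin travels an unbounded distance.

**Remark IV.2.** The bubble can also start from rest and become superluminal. Take an interval on which $k>0$, $k'>0$, and $k/q^{3/2}$ is not constant. On it, the functions $k\rho^{-1/2}$ at $t=0$ and at $t=1$ are linearly independent. By (4.2), a suitable small $\beta$ gives $V_s(0)=0$ and $V_s(1)\ne0$.

Replacing $k$ by $\gamma k$, with $\gamma>0$, preserves (4.1) and replaces $V_s(t)$ by $\gamma V_s(\gamma t)$. Any speed can therefore be reached, at a cost in mass consistent with (3.2).

**Remark IV.3.** These solutions do not conflict with [6], because no Eulerian worldline crosses the wall. Nor are they a propulsion scheme: they describe a cavity falling freely inside a lopsided expanding cloud. When the example used for item 3 is superluminal, the whole cloud initially lies inside $r=2M$.

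## V. Discussion and conclusions

For flat slices with nonnegative Eulerian energy, the situation is governed by one number, the mass $M$.

1. If $M=0$, there is no drive, whatever the lapse. This covers all R-Warp models and every fall-off $\mathcal K_{ij}=o(r^{-3/2})$.
2. At the rate $r^{-3/2}$, drives satisfying all energy conditions exist. This confirms the expectation in [8] that weaker asymptotics can remove the NEC violation, and it locates where that happens.
3. Every such drive obeys $|V_s|^2R\le CM$, and the best constant satisfies $8/27\le C\le8$.

In addition, for unit lapse and the fall-off (3.4), the NEC fails on every nontrivial slice. For a compact wall, the negative energy obeys (3.5).

We have not determined the best value of $C$, nor the exact minimum of $\mathcal E_-$ at finite wall thickness. All our arguments use the flatness of the slices. Whether a mass–speed inequality holds for curved slices, or for the tilted models advocated in [8], remains open.

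## Appendix: A Kato inequality

The following is an analogue of Kato's inequality [21] for the identity $\partial_i\partial_jB_{ij}=0$. The Taylor estimate in the proof is of Glaeser type [22].

**Lemma A.1.** *Let $V$ be smooth on $\mathbb R^3$ with $|\Theta|\le|\theta|$, and let $\sigma=\operatorname{sgn}\theta$. Then:*

1. *$\sigma B$ is locally Lipschitz, and $\nabla(\sigma B)=\sigma\nabla B$ almost everywhere;*
2. *$\int\sigma X\cdot\nabla f\le0$ for all $0\le f\in C_c^\infty(\mathbb R^3)$.*

*Proof.* For $0<\epsilon\le1$ put
$$
\chi_\epsilon=\max\{-1,\min\{1,\theta/\epsilon\}\},\qquad A_\epsilon=\{0<|\theta|<\epsilon\}.
$$
Then $\nabla\chi_\epsilon=\epsilon^{-1}1_{A_\epsilon}\nabla\theta$ almost everywhere. As $\epsilon\to0$, we have $\chi_\epsilon\to\sigma$ and $1_{A_\epsilon}\to0$ pointwise.

Since $|B|\le\sqrt2\,|\theta|$, the fields $\chi_\epsilon B$ converge uniformly to $\sigma B$. Their gradients are locally bounded, uniformly in $\epsilon$, and converge almost everywhere to $\sigma\nabla B$. This proves item 1.

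Now fix $f$. Constants below depend only on $V$ and $f$. Let $x\in A_\epsilon\cap\operatorname{supp}f$, and let $e$ be a unit vector. Taylor's formula for $\Theta$ and for $\theta$, together with $|\Theta|\le|\theta|$, gives
$$
\sqrt\epsilon\,|\partial_e\Theta(x)|\le|\theta(x+\sqrt\epsilon\,e)|+|\theta(x)|+C_0\epsilon\le\sqrt\epsilon\,|\partial_e\theta(x)|+C_1\epsilon .
$$
Choose an orthonormal basis whose first vector points along $\nabla\theta(x)$. The estimate yields $\sum_j\partial_j\Theta_{1j}\le|\nabla\theta|+3C_1\sqrt\epsilon$. Hence
$$
X\cdot\nabla\theta=|\nabla\theta|\Big(|\nabla\theta|-\sum_j\partial_j\Theta_{1j}\Big)\ge-3C_1\sqrt\epsilon\,|\nabla\theta| .
$$
Using $\nabla\cdot X=0$ and the Cauchy–Schwarz inequality, we obtain
$$
\int\chi_\epsilon X\cdot\nabla f=-\frac1\epsilon\int_{A_\epsilon}f\,X\cdot\nabla\theta\le3C_1\Big(\frac1\epsilon\int_{A_\epsilon}f|\nabla\theta|^2\Big)^{1/2}\Big(\int_{A_\epsilon}f\Big)^{1/2}.
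$$
The first bracket equals $-\int\chi_\epsilon\nabla\cdot(f\nabla\theta)$, which is bounded independently of $\epsilon$. The second tends to zero by dominated convergence. Letting $\epsilon\to0$ proves item 2. ∎
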